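\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Regularity of toric ideals of graphs by counting]
{Regularity bounds for toric ideals of graphs by counting fractional edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biermann, O'Keefe, and Van Tuyl bounded the regularity of the toric ideal of a graph from below in terms of induced complete bipartite subgraphs, and from above when the graph is chordal bipartite. We give a short, self-contained proof of both bounds. Each follows from a few lines of counting in one free resolution, whose exactness amounts to the contractibility of a convex polytope. The upper bound is proved for all bipartite graphs. The same resolution gives the graded Betti numbers for $K_{2,d}$.
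\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in combinatorial commutative algebra is to read the homological invariants of an ideal from a graph that defines it. This note concerns two such results for toric ideals, and its purpose is to simplify their proofs.

Fix a field $k$ and a finite simple graph $G=(V,E)$, and regard the vertices and edges as variables. The \emph{toric ideal} $I_G$ is the kernel of the map from $R=k[E]$ to $k[V]$ that sends each edge to the product of its endpoints. It is homogeneous when every edge has degree one. In terms of its graded Betti numbers, its \emph{Castelnuovo--Mumford regularity} is
\[
\reg(I_G)=\max\{j-i \mid \beta_{i,j}(I_G)\neq 0\},
\]
with $\reg(0)=-\infty$. Biermann, O'Keefe, and Van Tuyl \cite{BOVT} proved two main theorems about this invariant. The first is a lower bound.

\begin{theorem}[Corollary \ref{cor:lower}]\label{main1}
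If a finite simple graph $G$ contains $K_{n_1,n_1}\sqcup\cdots\sqcup K_{n_t,n_t}$ as an induced subgraph, where $n_1,\ldots,n_t\geq 2$, then
\[
\reg(I_G)\geq n_1+\cdots+n_t-(t-1).
\]
\end{theorem}

The proof in \cite{BOVT} combines the homology of fibre complexes with the K\"unneth formula, Hochster's formula, the Taylor resolution, and a shelling. H\`a, Kara, and O'Keefe \cite[Section 3]{HKO} shortened it. They use algebra retracts and tensor products to reduce to one complete bipartite graph, and then quote the regularity of the Segre embedding.

The second theorem is an upper bound. It appears in \cite{BOVT} for chordal bipartite graphs, but we will not need chordality.

\begin{theorem}[Theorem \ref{thm:upper}]\label{main2}
Let $G$ be a bipartite graph whose parts have $n$ and $m$ vertices, of which $r$ and $s$, respectively, have degree one. Then
\[
\reg(I_G)\leq\min\{n-r,\,m-s\}.
\]
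\end{theorem}

The original argument passes to a quadratic initial ideal and applies Woodroofe's bound on the regularity of edge ideals. Two later proofs also dispense with chordality. Herzog and Hibi \cite{HH} bound the regularity by the matching number. Their approach rests on the normality of $R/I_G$, Hochster's theorem that normal toric rings are Cohen--Macaulay, and the Danilov--Stanley description of the canonical module. Almousa, Dochtermann, and Smith \cite{ADS} use initial ideals, Alexander duality, and tropical hyperplane arrangements.

We obtain both theorems from a single picture. For a bipartite graph, $I_G$ has a free resolution whose basis elements are represented by edge weights in $[0,1)$ having an integer sum at every vertex. If a vertex meets $a\geq1$ edges of nonzero weight, then its sum is at most $a-1$. Adding these inequalities over one side of the graph gives the upper bound. For the lower bound, we prescribe the sum $\deg(v)-1$ at each vertex $v$. This forces every weight to be nonzero, so there is only one basis element in that multidegree, and it cannot cancel. Apart from the standard ways of computing Tor, the only outside fact we use is that a convex polytope has the cellular homology of a point.

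The resolution itself is not new. Cellular resolutions of lattice ideals are due to Bayer and Sturmfels \cite{BS}, and Bayer, Popescu, and Sturmfels \cite{BPS} built them from periodic hyperplane arrangements. Ours is, in different coordinates, a special case of the complex of Berkesch, Cranton Heller, Smith, and Yang \cite{BCSY}, which is an algebraic form of the resolution of Hanlon, Hicks, and Lazarev \cite{HHL}. Favero and Sapronov \cite{FS} use the same geometry to study Betti numbers of resolutions by line bundles. For bipartite graphs the construction can be verified in a few lines, and we do so from scratch. Our contribution is the observation that both bounds are visible in its basis.

Section 2 sets up the resolution, and Sections 3 and 4 prove the two bounds. Section 5, which the bounds do not need, recovers the Betti numbers of $I_{K_{2,d}}$.

\section{Preliminaries}

We think of $w\in\RR^E$ as a weighting of the edges. Let $A$ be the vertex-edge incidence matrix of $G$, so that $(Aw)_v=\sum_{e\ni v}w_e$, and put $|w|=\sum_e w_e$. The monomial $\mathbf{e}^u\in R$ with exponent $u\in\NN^E$ has degree $|u|$ and \emph{multidegree} $Au\in\NN^V$. Two monomials have the same image in $k[V]$ exactly when their multidegrees agree. Hence $I_G$ is $\NN^V$-graded, and $(I_G)_\alpha$ is spanned by the differences of monomials of multidegree $\alpha$.

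Recall that $\beta_{i,\alpha}(I_G)=\dim_k\operatorname{Tor}^R_i(I_G,k)_\alpha$ can be computed by tensoring any multigraded free resolution of $I_G$ with $k$. So every nonzero Betti number is witnessed by a basis element of the resolution. Conversely, if the whole resolution has exactly one basis element of multidegree $\alpha$, and it lies in homological degree $i$, then $\beta_{i,\alpha}(I_G)=1$.

The following observation goes back to Ohsugi, Herzog, and Hibi \cite{OHH}.

\begin{lemma}\label{lem:induced}
If $H$ is an induced subgraph of $G$ and $\alpha\in\NN^V$ vanishes outside $H$, then $\beta_{i,\alpha}(I_G)=\beta_{i,\alpha}(I_H)$ for all $i$.
\end{lemma}

\begin{proof}
Compute Tor from the Koszul complex $I_G\otimes_k\bigwedge k^E$. An edge that occurs in multidegree $\alpha$, in either factor, has both endpoints in $H$, and so is an edge of $H$. Thus the complexes for $G$ and $H$ coincide in this multidegree.
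\end{proof}

For the rest of this section, $G$ is bipartite.

\begin{construction}\label{con:cells}
For $\alpha\in\NN^V$, consider the convex polytope
\[
P_\alpha=\{w\in\RR^E_{\geq0}\mid Aw=\alpha\},
\]
which may be empty. Subdivide it by the hyperplanes on which some coordinate $w_e$ is an integer. A \emph{cell} is a relatively open face of one of these subdivisions. Thus two points of $P_\alpha$ lie in the same cell exactly when they have the same coordinatewise floor and the same set of non-integer coordinates. We call a cell \emph{basic} if it is contained in $[0,1)^E$.

The \emph{fractional graph} $F_\sigma$ of a cell $\sigma$ consists of the edges on which the points of $\sigma$ have non-integer weight, together with their endpoints.
\end{construction}

\begin{lemma}\label{lem:dim}
Suppose that $F_\sigma$ has $p$ vertices, $q$ edges, and $c$ connected components. Then
\begin{enumerate}
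\item[(i)] every vertex of $F_\sigma$ meets at least two edges of $F_\sigma$;
\item[(ii)] $\dim\sigma=q-p+c$.
\end{enumerate}
In particular, the cells of dimension zero are precisely the points of $\NN^E$.
\end{lemma}

\begin{proof}
The weights at a vertex add up to an integer, so it is impossible for exactly one of them to be a non-integer. This is (i).

The cell $\sigma$ is a nonempty open subset of a translate of the kernel of the $p\times q$ incidence matrix of $F_\sigma$. A linear relation among the rows of this matrix is a function on the vertices that takes opposite values at the two ends of each edge. As $F_\sigma$ is bipartite, such a function has one free parameter per component. So the rank is $p-c$, which gives (ii).

By (i) we have $q\geq p$, and hence $\dim\sigma\geq c$. Therefore $\dim\sigma=0$ if and only if $F_\sigma$ is empty.
\end{proof}

The topological fact we need is the following (see \cite[Section 2.2]{Hat}). For a polyhedral subdivision of a convex polytope, the cellular chain complex over $k$ is exact in positive degrees, and the $0$-dimensional boundaries are spanned by the differences of $0$-cells.

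\begin{theorem}\label{thm:res}
The toric ideal of a bipartite graph has a multigraded free resolution with one basis element for each basic cell $\sigma$ of positive dimension. If $w\in\sigma$, this element has homological degree $\dim\sigma-1$, multidegree $Aw$, and degree $|w|$.
\end{theorem}

\begin{proof}
Let $C_\bullet$ be the direct sum, over all $\alpha\in\NN^V$, of the cellular chain complexes of the subdivided polytopes $P_\alpha$, graded by $\alpha$. Let $\mathbf{e}^u$ act on oriented cells by translation by $u$. Translation carries cells of $P_\alpha$ to cells of $P_{\alpha+Au}$ and commutes with taking boundaries. So $C_\bullet$ is a complex of multigraded $R$-modules.

Every cell is uniquely of the form $u+\sigma$ with $u\in\NN^E$ and $\sigma$ basic: the vector $u$ is the floor of any of its points. Hence $C_i$ is free on the basic cells of dimension $i$.

By Lemma \ref{lem:dim}, we can identify $C_0$ with $R$ by sending $u$ to $\mathbf{e}^u$. Since each $P_\alpha$ is convex, $C_\bullet$ is exact in positive degrees, and the image of $C_1$ in $R_\alpha$ is spanned by the differences of monomials. That image is $(I_G)_\alpha$. Thus $\cdots\to C_2\to C_1\to I_G\to0$ is the required resolution.
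\end{proof}

\begin{example}
Let $G$ be the $4$-cycle with consecutive edges $e_1,e_2,e_3,e_4$. The only basic cell of positive dimension is the open segment $\{(a,1-a,a,1-a)\mid 0<a<1\}$. Up to sign, its boundary is $e_1e_3-e_2e_4$, the generator of $I_G$.
\end{example}

\begin{remark}
To compare with \cite{BCSY}, send $z\in\ker A$ to $\lceil z\rceil-z$. This matches the cells of the periodic arrangement in $\ker A$, taken modulo lattice translation, with the basic cells above. The resolution is usually not minimal.
\end{remark}

\section{A lower bound from a single cell}

For $K_{n,n}$, the authors of \cite{BOVT} found a nonzero Betti number in the multidegree $(n-1,\ldots,n-1)$. We use the same multidegree, on all components at once.

\begin{theorem}\label{thm:betti}
Let $H=K_{n_1,n_1}\sqcup\cdots\sqcup K_{n_t,n_t}$ with $n_1,\ldots,n_t\geq2$, and put $\alpha_v=n_\ell-1$ for each vertex $v$ of the $\ell$-th component. Then
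\[
\beta_{i,\alpha}(I_H)=1\quad\text{for}\quad i=\sum_{\ell=1}^t(n_\ell-1)^2-1.
\]
\end{theorem}

\begin{proof}
Let $w$ lie in a basic cell of $P_\alpha$. At a vertex of the $\ell$-th component there are $n_\ell$ weights, each less than $1$, with sum $n_\ell-1$. None of them is zero, since the other $n_\ell-1\geq1$ weights add up to less than $n_\ell-1$. So the only possible basic cell of $P_\alpha$ is
\[
\sigma=P_\alpha\cap(0,1)^{E(H)}.
\]
This set is nonempty, as we can give weight $1-1/n_\ell$ to every edge of the $\ell$-th component. Since $F_\sigma=H$, Lemma \ref{lem:dim} gives
\[
\dim\sigma=\sum_{\ell}(n_\ell^2-2n_\ell+1)=i+1.
\]
The resolution of Theorem \ref{thm:res} therefore has exactly one basis element of multidegree $\alpha$, and it lies in homological degree $i$.
\end{proof}

\begin{corollary}\label{cor:lower}
If the graph $H$ of Theorem \ref{thm:betti} is an induced subgraph of a finite simple graph $G$, then
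\[
\reg(I_G)\geq n_1+\cdots+n_t-(t-1).
\]
\end{corollary}

\begin{proof}
Extend $\alpha$ by zero. By Lemma \ref{lem:induced}, $\beta_{i,\alpha}(I_G)=1$. The multidegree $\alpha$ has degree $j=\sum_\ell n_\ell(n_\ell-1)$, so
\[
\reg(I_G)\geq j-i=\sum_\ell(n_\ell-1)+1.\qedhere
\]
\end{proof}

\section{An upper bound for all bipartite graphs}

We now estimate the degree of an arbitrary basic cell.

\begin{theorem}\label{thm:upper}
Let $G$ be a bipartite graph with parts $X$ and $Y$ of sizes $n$ and $m$. If $r$ vertices of $X$ and $s$ vertices of $Y$ have degree one, then
\[
\reg(I_G)\leq\min\{n-r,\,m-s\}.
\]
\end{theorem}

\begin{proof}
Suppose that $\beta_{i,j}(I_G)\neq0$. By Theorem \ref{thm:res}, there are a basic cell $\sigma$ of dimension $i+1$ and a point $w\in\sigma$ with $|w|=j$. Say that $F=F_\sigma$ has $q$ edges, $p_X$ vertices in $X$, and $p_Y$ vertices in $Y$. Since $F$ has at least one component, Lemma \ref{lem:dim}(ii) gives
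\[
i\geq q-p_X-p_Y.
\]
The weights are zero off $F$ and less than $1$ on $F$. So at a vertex $y$ of $F$, their sum is an integer less than $\deg_F(y)$, and hence is at most $\deg_F(y)-1$. Adding over the vertices of $F$ in $Y$ counts each edge of $F$ once, and gives
\[
j\leq q-p_Y.
\]
Therefore $j-i\leq p_X$. By Lemma \ref{lem:dim}(i), no vertex of $F$ has degree one in $G$, so $p_X\leq n-r$. Exchanging $X$ and $Y$ completes the proof.
\end{proof}

Since $K_{n,n}$ is an induced subgraph of $K_{n,m}$ for $n\leq m$, the two bounds together give the following known value (see \cite{BOVT,CN}).

\begin{corollary}
If $2\leq n\leq m$, then $\reg(I_{K_{n,m}})=n$.
\end{corollary}

\begin{remark}
The same count recovers the bound of \cite{HH}. Keep the notation of the proof, let $T$ be any vertex cover of $G$, and let $S$ be the set of vertices of $F$ outside $T$. At each vertex of $F$, the numbers $1-w_e$ on the incident edges of $F$ add up to a positive integer. As $S$ is independent, $q-j\geq|S|$. Hence $j-i\leq p_X+p_Y-|S|\leq|T|$. By K\H{o}nig's theorem, $\reg(I_G)$ is at most the matching number of $G$.
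\end{remark}

\section{Betti numbers for $K_{2,d}$}

For $K_{2,d}$ the basic cells are easy to list, and the resolution is minimal. It is the model of the Eagon--Northcott complex by hypersimplices described in \cite[Example 3.15]{BS} and \cite{BPS}.

\begin{theorem}\label{thm:k2d}
For $d\geq2$, the ideal $I_{K_{2,d}}$ has a linear resolution, and
\[
\beta_{i,i+2}(I_{K_{2,d}})=(i+1)\binom{d}{i+2}\quad\text{for all } i\geq0.
\]
\end{theorem}

\begin{proof}
Write the parts as $\{x_1,x_2\}$ and $Y$, and let $\sigma$ be a basic cell of dimension $i+1$. By Lemma \ref{lem:dim}, $F_\sigma$ consists of all edges from $\{x_1,x_2\}$ to a set $S\subseteq Y$ with $|S|=i+2$. The two weights at a vertex of $S$ lie in $(0,1)$, so their sum is $1$. Thus $\sigma$ has degree $i+2$. The resolution of Theorem \ref{thm:res} is therefore linear, and hence minimal.

The weights at $x_1$ add up to an integer $a$ with $1\leq a\leq i+1$. The pair $(S,a)$ determines the multidegree and the fractional graph, and so determines $\sigma$. Every such pair occurs: for each $y\in S$, put weight $a/(i+2)$ on $\{x_1,y\}$ and weight $1-a/(i+2)$ on $\{x_2,y\}$. Counting the pairs gives the formula.
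\end{proof}

\begin{remark}
In \cite[Section 5]{BOVT} these numbers are expressed as a double sum. The two answers agree by the Vandermonde identity, which gives
\[
\sum_{\ell=1}^{i+1}\ \sum_{r=0}^{d-1-\ell}\binom{\ell-1+r}{\ell-1}\binom{d-\ell-r}{i+2-\ell}=(i+1)\binom{d}{i+2}.
\]
The May 2016 preprint of \cite{BOVT} prints the inner upper limit as $d-2-\ell$; the case $d=2$ shows that $d-1-\ell$ is needed.
\end{remark}

\end{document}
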